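# The twisted non-abelian de Rham theorem by substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twisted non-abelian de Rham theorem of Fiorenza, Sati and Schreiber identifies twisted non-abelian real cohomology with concordance classes of flat twisted $L_\infty$-algebra valued differential forms. It is the theorem by which their character map is defined. We give a short proof in which the bijection is a formula: write a cocycle as polynomial forms on the nerve of a good cover, and substitute a partition of unity for the barycentric coordinates. Surjectivity is an induction over generators, and injectivity is the same induction for the doubled cover of $X\times\mathbb R$. The proof uses no triangulation, no model structure on dg-algebras and no earlier de Rham theorem. It also yields explicit form representatives for the twisted character map.

**Contents.** 1. Introduction. 2. Twisted non-abelian cohomology. 3. The non-abelian de Rham theorem. 4. The character map. A. Polynomial forms on simplices.

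## 1 Introduction

A real Čech cocycle on a manifold becomes a closed differential form once a partition of unity $(\lambda_i)$ is chosen [We52][Wh57] (textbook account in [BT82, Prop. 9.8]). Up to sign conventions, the formula is

$$
c\;\longmapsto\;\sum_{i_0,\dots,i_n} c_{i_0\cdots i_n}\,\lambda_{i_0}\,d\lambda_{i_1}\wedge\cdots\wedge d\lambda_{i_n}. \tag{1}
$$

It does not respect products, so it does not preserve non-linear equations such as $dG_7=-G_4\wedge G_4$.

**The non-abelian de Rham theorem.** Equations of this kind are the subject of [FSS20, §3.3]. For a smooth manifold $X$ and a local coefficient bundle $A\to A/\!/G\to BG$, the main theorem there is a natural bijection

$$
H^{\tau}(X;L_{\mathbb R}A)\;\simeq\;H^{\tau_{\mathrm{dR}}}_{\mathrm{dR}}(X;\mathfrak lA). \tag{2}
$$

The left side consists of homotopy classes of lifts through the $\mathbb R$-rationalized bundle. The right side consists of smooth solutions of the corresponding Bianchi identities, up to concordance. The twisted character map is rationalization followed by (2).

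**The proof by substitution.** Formula (1) is the restriction to Whitney's elementary forms of the substitution $t_i\mapsto\lambda_i$. This substitution is defined on all polynomial forms on the nerve $N$ of the cover, where it is a homomorphism of dg-algebras

$$
\lambda^*:\Omega_{\mathrm{PL}}(N)\longrightarrow\Omega(X). \tag{3}
$$

It therefore takes twisted non-abelian cocycles directly to flat twisted forms. It does the same for homotopies: use each patch twice on $X\times\mathbb R$, with weights $(1-s)\lambda_i$ and $s\lambda_i$, and the new nerve is a cylinder on $N$. Two elementary lemmas, one linear (Lem. 3.2) and one non-linear (Lem. 3.3), then show that (3) induces the bijection (2) (Thm. 3.6).

**Earlier proofs.** The proof in [FSS20], whose equivariant extension is in [SS20], computes both sides of (2) in a homotopy category of dg-algebras. Its ingredients are replaced here as follows.

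| In [FSS20] | Here |
|---|---|
| a smooth triangulation and a zig-zag of three algebra maps | the single map (3) |
| the de Rham theorems for polynomial, piecewise smooth and smooth forms | Lem. 3.2, proved from the Poincaré lemma |
| the model structure on dg-algebras, its coslices and their path objects | Lem. 3.3, one induction |
| the derived sliced Quillen adjunction | doubling the cover |

Two other bodies of work come close to the untwisted case. Concordance classes of sections of a sheaf are representable [MW07, App. A][BBP19]. This general theorem leads to smooth forms on simplices, which must still be compared with polynomial ones. Maurer–Cartan models of mapping spaces [Be15] take an algebraic model of $X$ as input, so they presuppose a comparison with $\Omega(X)$. We use neither.

**Attributions.** The devices below are classical, and we claim only their combination into a direct proof of (2).

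- The auxiliary complex in Lem. 3.2 is the polynomial version of Dupont's simplicial forms [Du76] (for open covers and partitions of unity see [DK05][DL05]). It is used as Weil used his double complex [We52], together with Segal's straight-line homotopy [Se68, §4].
- Lem. 3.3 is a relative form of Sullivan's obstruction argument [Su77][DGMS75, §1] (see also [FHT01, §14]).
- Doubling the index set is the usual way to show that two classifying maps of a bundle are homotopic [Hu94, Ch. 4].

## 2 Twisted non-abelian cohomology

We recall the two sides of (2) (Def. 2.4, Def. 2.5) and list the facts that we quote (Facts 2.7). Algebras are real, non-negatively graded, differential graded-commutative algebras. Manifolds are Hausdorff and second countable, and need not be compact or connected. We write $\Omega(X)$ for the smooth de Rham algebra.

**Coefficients.**

**Definition 2.1** (Polynomial forms [Su77][BG76]). For a finite non-empty set $\sigma$, let $P(\sigma)$ be the algebra of polynomial differential forms on the affine space
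$$\Delta^\sigma=\Big\{t\in\mathbb R^\sigma \;\Big|\; \textstyle\sum_i t_i=1\Big\}.$$
For a simplicial set $K$ and an algebra $\mathcal E$, put
$$\Omega_{\mathrm{PL}}(K):=\mathrm{Hom}\big(K,P([\bullet])\big),\qquad \langle\mathcal E\rangle:=\mathrm{Hom}\big(\mathcal E,P([\bullet])\big).$$
The first is an algebra and the second is a simplicial set. Directly from the definitions,

$$
\mathrm{Hom}\big(K,\langle\mathcal E\rangle\big)=\mathrm{Hom}\big(\mathcal E,\Omega_{\mathrm{PL}}(K)\big). \tag{4}
$$

If $K$ is a simplicial complex with ordered vertices, then $\Omega_{\mathrm{PL}}(K)$ consists of the families $(\omega_\sigma\in P(\sigma))_{\sigma\in K}$ that are compatible with restriction to faces.

**Definition 2.2** (Coefficient pairs). An inclusion $\mathcal B\to\mathcal E$ is a *Sullivan extension* if $\mathcal E$ is free as a graded-commutative algebra over $\mathcal B$ on a well-ordered set of generators $v$, with each $dv$ in the subalgebra generated by $\mathcal B$ and the earlier generators. It is a *coefficient pair* if $\mathbb R\to\mathcal B$ is also a Sullivan extension.

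A *$\mathcal B$-algebra* is an algebra with a morphism from $\mathcal B$. A *$\mathcal B$-morphism* is a morphism commuting with these structure maps.

**Example 2.3** (Local coefficient bundles). Let $A\to A/\!/G\xrightarrow{\rho}BG$ be a fibration of connected nilpotent spaces of finite rational type, with $\pi_1(BG)$ acting nilpotently on $H_\bullet(A;\mathbb R)$. Its minimal relative Sullivan model over $\mathbb R$ is a coefficient pair
$$\mathcal B=\mathrm{CE}(\mathfrak lBG)\longrightarrow\mathcal E=\mathrm{CE}\big(\mathfrak l_{BG}(A/\!/G)\big).$$
In [FSS20] this pair defines the $L_\infty$-algebraic coefficient bundle. Moreover $L_{\mathbb R}$ is defined there as the derived functor of $\langle\Omega_{\mathrm{PL}}(-)\rangle$, so that $L_{\mathbb R}(\rho)$ is the map $\langle\mathcal E\rangle\to\langle\mathcal B\rangle$.

The hypotheses on $\rho$ ensure finite type and identify the two fibers as $\mathfrak lA$ and $L_{\mathbb R}A$, which explains the notation in (2). Both sides of (2) are defined by the pair alone. From now on we fix an arbitrary coefficient pair.

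**The two cohomology sets.**

**Definition 2.4** (Twisted non-abelian real cohomology [FSS20, §3.2]). Let $K$ be a simplicial set of the homotopy type of $X$, and let $\tau:K\to\langle\mathcal B\rangle$ be a map, the *twist*. Then $H^\tau(X;\langle\mathcal E\rangle)$ is the set of morphisms from $\tau$ to $\langle\mathcal E\rangle\to\langle\mathcal B\rangle$ in the homotopy category of simplicial sets over $\langle\mathcal B\rangle$.

The map $\langle\mathcal E\rangle\to\langle\mathcal B\rangle$ is a Kan fibration between Kan complexes (Lem. A.2). In particular, every homotopy class of twists has a representative on any chosen $K$.

**Definition 2.5** (Twisted non-abelian de Rham cohomology [FSS20, §3.3]). A *de Rham twist* is a morphism $\tau_{\mathrm{dR}}:\mathcal B\to\Omega(X)$. It makes $\Omega(X)$ a $\mathcal B$-algebra, and also $\Omega(X\times\mathbb R)$ by pullback.

(i) A *flat twisted form* is a $\mathcal B$-morphism $\mathcal E\to\Omega(X)$.

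(ii) A *coboundary* between two of these is a $\mathcal B$-morphism $\mathcal E\to\Omega(X\times\mathbb R)$ restricting to them at $0$ and $1$.

(iii) $H^{\tau_{\mathrm{dR}}}_{\mathrm{dR}}(X;\mathcal E)$ is the set of flat twisted forms modulo coboundaries.

The relation in (iii) is an equivalence relation, since coboundaries can be reparametrized to be stationary near their ends and then concatenated. For the pair in Example 2.3, Definitions 2.4 and 2.5 give the two sides of (2). For $\mathcal B=\mathbb R$ there is no twist, and we omit the superscripts.

**Good covers.**

**Definition 2.6** (Good cover and nerve). Let $(U_i)$ be an open cover of $X$ with totally ordered index set. Its *nerve* $N$ is the simplicial complex of finite non-empty index sets $\sigma$ with $U_\sigma:=\bigcap_{i\in\sigma}U_i\neq\varnothing$. The cover is *good* if these $U_\sigma$ are contractible and each $U_i$ meets only finitely many others.

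A *partition of unity* is a family of smooth functions $\lambda_i:X\to\mathbb R$ with $\operatorname{supp}\lambda_i\subset U_i$ and $\sum_i\lambda_i=1$. We allow negative values.

**Facts 2.7** (Classical input). We quote only the following.

(a) *Poincaré lemma.* De Rham cohomology is homotopy invariant [BT82, §4].

(b) *Good covers and the nerve theorem.* Every open cover of $X$ has a good refinement: take a locally finite one by relatively compact geodesically convex sets [BT82, §5]. A good cover has a non-negative partition of unity, and the map $\lambda:X\to|N|$ that it defines is a homotopy equivalence [Ha02, §4.G].

(c) *Homotopy classes of lifts.* Let $p:Y\to Z$ be a Kan fibration and $\tau:K\to Z$ a map. Morphisms $\tau\to p$ in the homotopy category over $Z$ are lifts of $\tau$ modulo homotopy over $Z$. Homotopy may be tested on any one *cylinder*, that is, any factorization $K\sqcup K\to K'\to K$ of the fold map into an injection and a weak equivalence [Ho99, Cor. 1.2.6, Thm. 1.2.10].

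## 3 The non-abelian de Rham theorem

We show that substitution is a quasi-isomorphism (§3.1) and that flat forms lift through quasi-isomorphisms (§3.2). The theorem follows in §3.3.

### 3.1 Substitution

**Definition 3.1** (Substitution map). Let $\lambda$ be a partition of unity for a locally finite cover with nerve $N$. For $x\in X$ put $\sigma(x):=\{i\mid x\in U_i\}\in N$. Near $x$ all $\lambda_i$ with $i\notin\sigma(x)$ vanish, so $\lambda$ maps a neighborhood of $x$ smoothly to $\Delta^{\sigma(x)}$. For $\omega\in\Omega_{\mathrm{PL}}(N)$, define $\lambda^*\omega$ near $x$ as the pullback of $\omega_{\sigma(x)}$ along this map.

For $y$ near $x$ we have $\sigma(y)\supset\sigma(x)$, so these local forms agree by compatibility with faces. This defines the algebra morphism (3).

**Lemma 3.2** (Substitution is a quasi-isomorphism). *If the cover is good, then $\lambda^*:\Omega_{\mathrm{PL}}(N)\to\Omega(X)$ is a quasi-isomorphism.*

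*Proof.* Let $T$ be the complex of families
$$\big(\omega_\sigma\in\Omega(U_\sigma)\otimes P(\sigma)\big)_{\sigma\in N}$$
such that $\omega_\sigma$ and $\omega_\kappa$ agree on $U_\sigma\times\Delta^\kappa$ whenever $\kappa\subset\sigma$. It contains both $\Omega_{\mathrm{PL}}(N)$ and $\Omega(X)$. Pulling back along $y\mapsto(y,\lambda(y))$, locally as in Def. 3.1, gives a chain map $r:T\to\Omega(X)$. This is the identity on $\Omega(X)$ and is $\lambda^*$ on $\Omega_{\mathrm{PL}}(N)$. So it suffices to prove the following two claims.

**(i) The map $r$ is a chain homotopy equivalence.** Let $\omega\in T$ and $\sigma\in N$. Near $x\in U_\sigma$, pull back $\omega_{\sigma(x)}$ along
$$(y,t,s)\longmapsto\big(y,\,(1-s)\,t+s\,\lambda(y)\big)\in U_{\sigma(x)}\times\Delta^{\sigma(x)},\qquad t\in\Delta^\sigma,\ s\in[0,1].$$
These pullbacks glue to a form on $U_\sigma\times\Delta^\sigma\times[0,1]$, compatibly with faces. The form is polynomial in $(t,s)$, of bounded degree because only finitely many simplices contain $\sigma$. Integrating over $s$ thus gives an operator $h:T\to T$. By Stokes' formula, $dh+hd=r-\mathrm{id}$.

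**(ii) The quotient $T/\Omega_{\mathrm{PL}}(N)$ is acyclic.** Let $\omega\in T$ with $d\omega\in\Omega_{\mathrm{PL}}(N)$. We need $\eta\in T$ with $\omega-d\eta\in\Omega_{\mathrm{PL}}(N)$. Put $Q_\sigma:=\Omega(U_\sigma)/\mathbb R$, which is acyclic by the Poincaré lemma. The requirement is that each $\omega_\sigma-d\eta_\sigma$ vanish in $Q_\sigma\otimes P(\sigma)$.

We construct $\eta_\sigma$ by induction on $\dim\sigma$. Restrict the forms already chosen on the proper faces to $U_\sigma$, and extend them to some $\eta_\sigma\in\Omega(U_\sigma)\otimes P(\sigma)$ (Lem. A.1). Let $P_0(\sigma)\subset P(\sigma)$ consist of the forms that restrict to zero on all proper faces. The image of $\omega_\sigma-d\eta_\sigma$ is a cocycle in $Q_\sigma\otimes P_0(\sigma)$, and this complex is acyclic because $Q_\sigma$ is. Adding a suitable element of $\Omega(U_\sigma)\otimes P_0(\sigma)$ to $\eta_\sigma$ therefore makes the image vanish, without changing $\eta_\sigma$ on the faces. ∎

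### 3.2 Lifting flat forms

For an algebra $S$, write elements of $S[s,ds]$ as $h=h_0(s)+ds\cdot h_1(s)$, and put $\int_0^s h:=\int_0^s h_1(u)\,du$. Then

$$
dh=0\quad\Longrightarrow\quad d\int_0^s h=h-h|_{s=0}. \tag{5}
$$

**Lemma 3.3** (Relative lifting). *Let $\varphi:R\to S$ be a morphism of $\mathcal B$-algebras that restricts to a quasi-isomorphism $I\to J$ of dg-ideals. Let $\bar f:\mathcal E\to R/I$ and $g:\mathcal E\to S$ be $\mathcal B$-morphisms that agree in $S/J$. Then there are $\mathcal B$-morphisms $f:\mathcal E\to R$ lifting $\bar f$ and $H:\mathcal E\to S[s,ds]$ with*
$$H|_{s=0}=\varphi f,\qquad H|_{s=1}=g,\qquad H\equiv g \mod J[s,ds].$$

*Proof.* On $\mathcal B$, take $f$ and $H$ to be the structure maps. Suppose they are defined on all generators before $v$, and hence on $dv$. Choose $x\in R$ lifting $\bar f(v)$, and put
$$z:=f(dv)-dx\;\in I,\qquad w:=g(v)-\varphi(x)-\int_0^1H(dv)\;\in J.$$
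Then $dz=0$, and $dw=\varphi(z)$ by (5). Since the mapping cone of $I\to J$ is acyclic, there are $a\in I$ and $b\in J$ with
$$da=z,\qquad \varphi(a)+db=w.$$
Define
$$f(v):=x+a,\qquad H(v):=\varphi(f(v))+\int_0^sH(dv)+d(sb).$$
Then $df(v)=f(dv)$, and $dH(v)=H(dv)$ by (5). At $s=0$ the element $H(v)$ equals $\varphi f(v)$. At $s=1$ it equals $\varphi(x)+w+\int_0^1H(dv)=g(v)$. Modulo $J[s,ds]$ it equals $\varphi(x)\equiv g(v)$. This completes the induction. ∎

Suppose that $R'\to R\times R$ is a surjection of $\mathcal B$-algebras. Call two $\mathcal B$-morphisms $f_0,f_1:\mathcal E\to R$ *homotopic through $R'$* if $(f_0,f_1)$ lifts to a $\mathcal B$-morphism $\mathcal E\to R'$. For example, restriction $\Omega(X\times\mathbb R)\to\Omega(X)\times\Omega(X)$ is surjective by linear interpolation, and homotopies through it are coboundaries.

**Corollary 3.4** (Comparison). *Consider a commuting square of $\mathcal B$-algebras*
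$$
\begin{array}{ccc}
R' & \xrightarrow{\ \varphi'\ } & S'\\
\downarrow & & \downarrow\\
R\times R & \xrightarrow{\ \varphi\times\varphi\ } & S\times S
\end{array}
$$
*in which the vertical maps are surjective and $\varphi,\varphi'$ are quasi-isomorphisms.*

*(i) Every $\mathcal B$-morphism $\mathcal E\to S$ is homotopic through $S[s,ds]$ to one of the form $\varphi f$.*

*(ii) Two $\mathcal B$-morphisms $f_0,f_1:\mathcal E\to R$ are homotopic through $R'$ if and only if $\varphi f_0,\varphi f_1$ are homotopic through $S'$.*

*Proof.* For (i), apply Lem. 3.3 with $I=R$ and $J=S$. In (ii), "only if" is composition with $\varphi'$. For "if", let $I$ and $J$ be the kernels of the vertical maps. By the five lemma, $I\to J$ is a quasi-isomorphism. Apply Lem. 3.3 to $\varphi'$, with $\bar f=(f_0,f_1)$ and with $g$ the given homotopy. ∎

**Corollary 3.5** (Change of de Rham twist). *Let $\theta:\mathcal B\to\Omega(X\times\mathbb R)$ restrict to $\theta_0$ and $\theta_1$ at $0$ and $1$. Then restriction gives bijections*
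$$H^{\theta_0}_{\mathrm{dR}}(X;\mathcal E)\xleftarrow{\ \sim\ }H^{\theta}_{\mathrm{dR}}(X\times\mathbb R;\mathcal E)\xrightarrow{\ \sim\ }H^{\theta_1}_{\mathrm{dR}}(X;\mathcal E).$$

*Proof.* Let $\iota:X\to X\times\mathbb R$ be either inclusion. Apply Cor. 3.4 to $\varphi=\iota^*$ and $\varphi'=(\iota\times\mathrm{id}_{\mathbb R})^*$, which are quasi-isomorphisms by the Poincaré lemma. Part (ii) gives injectivity. Part (i) gives surjectivity, since $\Omega(X)[s,ds]\subset\Omega(X\times\mathbb R)$. ∎

We call the composite bijection *transport along $\theta$*.

### 3.3 The theorem

**Theorem 3.6** (Twisted non-abelian de Rham theorem [FSS20, §3.3]). *Let $X$ be a smooth manifold and $\mathcal B\to\mathcal E$ a coefficient pair. Choose a good cover with nerve $N$ and a non-negative partition of unity $\lambda$, and represent the homotopy type of $X$ by $N$.*

*(i) For every twist $\tau:N\to\langle\mathcal B\rangle$, substitution is a bijection*
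$$\lambda^*:H^\tau(X;\langle\mathcal E\rangle)\xrightarrow{\ \sim\ }H^{\lambda^*\tau}_{\mathrm{dR}}(X;\mathcal E).$$

*(ii) Substitution is a bijection on classes of twists, $H(X;\langle\mathcal B\rangle)\xrightarrow{\sim}H_{\mathrm{dR}}(X;\mathcal B)$.*

*(iii) If $[\tau]$ and $[\tau_{\mathrm{dR}}]$ correspond under (ii), then*
$$H^\tau(X;\langle\mathcal E\rangle)\simeq H^{\tau_{\mathrm{dR}}}_{\mathrm{dR}}(X;\mathcal E).$$
*In particular, (2) holds for every local coefficient bundle as in Example 2.3.*

*Proof.* **(i)** Cover $X\times\mathbb R$ by the sets $U_{(i,k)}:=U_i\times\mathbb R$ for $k\in\{0,1\}$, ordered lexicographically. This cover is good, and it has the partition of unity
$$\lambda'_{(i,0)}:=(1-s)\,\lambda_i,\qquad\lambda'_{(i,1)}:=s\,\lambda_i.$$

Its nerve $N'$ is the union of the simplices $\sigma\times\{0,1\}$ for $\sigma\in N$. It contains two disjoint copies of $N$ and projects to $N$ by $(i,k)\mapsto i$. Moving each vertex $(i,1)$ linearly to $(i,0)$ deformation retracts $|N'|$ onto the first copy. Hence $N\sqcup N\to N'\to N$ is a cylinder.

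Now consider the square

$$
\begin{array}{ccc}
\Omega_{\mathrm{PL}}(N') & \xrightarrow{\ \lambda'^*\ } & \Omega(X\times\mathbb R)\\
\downarrow & & \downarrow\\
\Omega_{\mathrm{PL}}(N)\times\Omega_{\mathrm{PL}}(N) & \xrightarrow{\ \lambda^*\times\lambda^*\ } & \Omega(X)\times\Omega(X).
\end{array} \tag{6}
$$

It satisfies the hypotheses of Cor. 3.4:

- It commutes, since at $s=k$ the partition $\lambda'$ is $\lambda$ on the $k$-th copy of $N$.
- It is a square of $\mathcal B$-algebras for the structures given by $\tau$, $\lambda^*\tau$ and their pullbacks along the projections, since $\lambda'_{(i,0)}+\lambda'_{(i,1)}=\lambda_i$.
- The vertical maps are surjective by linear interpolation, using the function $\sum_it_{(i,1)}$ on the left and $s$ on the right.
- Both $\lambda^*$ and $\lambda'^*$ are quasi-isomorphisms, by Lem. 3.2.

We obtain the bijections

$$
\begin{aligned}
H^\tau(X;\langle\mathcal E\rangle)
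&=\mathrm{Hom}_{\mathcal B}\big(\mathcal E,\Omega_{\mathrm{PL}}(N)\big)\big/\text{homotopy through }\Omega_{\mathrm{PL}}(N') &&\text{by Facts 2.7(c) and (4)}\\
&\simeq\mathrm{Hom}_{\mathcal B}\big(\mathcal E,\Omega(X)\big)\big/\text{homotopy through }\Omega(X\times\mathbb R) &&\text{by Cor. 3.4 for (6)}\\
&=H^{\lambda^*\tau}_{\mathrm{dR}}(X;\mathcal E)&&\text{by Def. 2.5.}
\end{aligned}
$$

**(ii)** This is (i) for the coefficient pair $\mathbb R\to\mathcal B$.

**(iii)** The hypothesis says that there is a coboundary $\theta$ from $\lambda^*\tau$ to $\tau_{\mathrm{dR}}$. Compose (i) with transport along $\theta$. ∎

**Naturality.** A morphism of coefficient pairs acts on both sides by precomposition, so it commutes strictly with $\lambda^*$. Naturality in $X$ is another linear interpolation.

**Proposition 3.7** (Naturality in the manifold). *Let $f:Y\to X$ be smooth. Let $(V_j)$ be a good cover of $Y$ with nerve $M$ and non-negative partition of unity $\mu$. Let $\alpha$ be a monotone map of index sets with $f(V_j)\subset U_{\alpha(j)}$. Then:*

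*(i) The simplicial map $\alpha:M\to N$ represents $f$.*

*(ii) There is a canonical coboundary from $\mu^*\alpha^*\tau$ to $f^*\lambda^*\tau$. Transport along it takes $[\mu^*\alpha^*c]$ to $[f^*\lambda^*c]$ for every $\tau$-twisted cocycle $c$.*

*Proof.* The functions
$$\nu_i:=(1-s)\sum_{\alpha(j)=i}\mu_j+s\,(\lambda_i\circ f)$$
are a partition of unity for the cover $(f^{-1}U_i\times\mathbb R)$ of $Y\times\mathbb R$, whose nerve lies in $N$. For $0\le s\le1$ they give a homotopy from $|\alpha|\circ\mu$ to $\lambda\circ f$, which proves (i). For (ii), the coboundary is $\nu^*\tau$. The flat $\nu^*\tau$-twisted form $\nu^*c$ restricts to $\mu^*\alpha^*c$ at $s=0$ and to $f^*\lambda^*c$ at $s=1$. ∎

**Remark 3.8** (Independence of choices). Such $(V_j)$ and $\alpha$ always exist: refine $(f^{-1}U_i)$, and then order the new indices so that $\alpha$ is monotone.

For $f=\mathrm{id}$, Prop. 3.7 compares different choices on $X$. Two good covers have a common good refinement, which we order once for each of them. These two ordered covers both include monotonically into their concatenation, which is again good. Hence the untwisted bijection is independent of all choices and natural in $X$. The same holds for the twisted bijection once representatives of the twist are identified by transport. Such an identification is already part of statement (2), which relates the twists only through their classes.

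## 4 The character map

We check that substitution matches the construction of [FSS20], and record the resulting formula for the character map. This section is not used in the proof of Thm. 3.6.

**Remark 4.1** (Agreement with the original construction). In [FSS20], polynomial and smooth forms are compared through a smooth triangulation $K$ of $X$ and the maps
$$\Omega_{\mathrm{PL}}(K)\xrightarrow{\ \mathrm{incl}\ }\Omega_{\mathrm{PS}}(K)\xleftarrow{\ \mathrm{res}\ }\Omega(X)$$
into piecewise smooth forms. The open stars of the vertices form a good cover with nerve $K$. A non-negative partition of unity $\lambda$ for this cover maps each closed simplex smoothly to itself. Pullback along $(t,s)\mapsto(1-s)t+s\lambda(t)$ is therefore a homotopy
$$\Omega_{\mathrm{PL}}(K)\longrightarrow\Omega_{\mathrm{PS}}(K)[s,ds]$$
from $\mathrm{incl}$ to $\mathrm{res}\circ\lambda^*$. So $\lambda^*$ represents the zig-zag. In particular, the correspondence of twists in Thm. 3.6(ii) is the one in the original statement.

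**Corollary 4.2** (Formula for the twisted character). *In Example 2.3, present $\rho$ as a Kan fibration between Kan complexes, with compatible model maps*
$$m_{\mathcal B}:\mathcal B\to\Omega_{\mathrm{PL}}(BG),\qquad m_{\mathcal E}:\mathcal E\to\Omega_{\mathrm{PL}}(A/\!/G).$$
*Let $c:N\to A/\!/G$ lift a twist $\tau:N\to BG$. Then the twisted character of $c$ is represented by the flat form*
$$\mathcal E\xrightarrow{\ m_{\mathcal E}\ }\Omega_{\mathrm{PL}}(A/\!/G)\xrightarrow{\ c^*\ }\Omega_{\mathrm{PL}}(N)\xrightarrow{\ \lambda^*\ }\Omega(X),$$
*whose twist is $\lambda^*\circ\tau^*\circ m_{\mathcal B}$.*

*Proof.* The character is $\mathbb R$-rationalization followed by (2). Rationalization is composition with the maps that correspond to $m_{\mathcal E}$ and $m_{\mathcal B}$ under (4). The bijection (2) is composition with $\lambda^*$. ∎

**Example 4.3** (Ordinary cohomology). Let $\mathcal B=\mathbb R$, and let $\mathcal E$ be free on one closed generator of degree $n$. An alternating Čech $n$-cocycle $c$ gives the closed polynomial form $\sum c_{i_0\cdots i_n}\,t_{i_0}\,dt_{i_1}\cdots dt_{i_n}$ on $N$. Substitution returns (1).

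**Example 4.4** (Cohomotopy). For $A=S^4$ and no twist, $\mathcal E$ has generators $\omega_4,\omega_7$ with $d\omega_4=0$ and $d\omega_7=-\omega_4^2$. The character of a Cohomotopy cocycle $c$ is represented by the forms $G_k:=\lambda^*c^*m_{\mathcal E}(\omega_k)$. Because (3) is multiplicative, they satisfy $dG_7=-G_4\wedge G_4$ exactly.

## Appendix A. Polynomial forms on simplices

For completeness we prove the two standard properties of polynomial forms used above [Su77][BG76].

**Lemma A.1** (Extension). *For a subcomplex $L$ of a simplex $\sigma$, the restriction $P(\sigma)\to\Omega_{\mathrm{PL}}(L)$ is surjective. The same holds for forms with coefficients in any graded vector space.*

*Proof.* Let $(\omega_\kappa)_{\kappa\in L}$ be a compatible family. Pull back each $\omega_\kappa$ along $t\mapsto t/\sum_it_i$ and multiply by $(\sum_it_i)^m$. For one large $m$, this gives polynomial forms $\tilde\omega_\kappa$ on the spaces $\mathbb R^\kappa$, without constant term. They extend the $\omega_\kappa$ and are compatible with setting $t_i=dt_i=0$.

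Hence a monomial in the $t_i$ and $dt_i$ has the same coefficient in every $\tilde\omega_\kappa$ for which $\kappa$ contains its indices. Sum these monomials with those coefficients, taking each once. The result is a form on $\mathbb R^\sigma$ that restricts to every $\tilde\omega_\kappa$, and its restriction to $\Delta^\sigma$ is the required extension.

The last claim follows because tensoring with a vector space preserves surjections and finite limits. ∎

**Lemma A.2** (Kan property). *For a Sullivan extension $\mathcal B\to\mathcal E$, the map $\langle\mathcal E\rangle\to\langle\mathcal B\rangle$ is a Kan fibration.*

*Proof.* Let $\Lambda$ be a horn in the $n$-simplex. By Lem. A.1, $\Omega_{\mathrm{PL}}(\Lambda)=P([n])/I$ for a dg-ideal $I$. Linear contraction to the apex of the horn shows, by (5), that both algebras have cohomology $\mathbb R$. So $I$ is acyclic.

By (4), a horn lifting problem is a $\mathcal B$-algebra structure on $P([n])$ together with a $\mathcal B$-morphism $\mathcal E\to P([n])/I$. Lem. 3.3 with $S=J=0$ solves it. ∎
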